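\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathscr M}
\newcommand{\g}{\mathfrak g}
\newcommand{\SF}{\mathfrak S_F}
\newcommand{\Mreg}{\M_0^{\mathrm{reg}}}
\newcommand{\Fexc}{\F^0_{\mathrm{exc}}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{Int}

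\begin{document}

\title[Singular reductions by circle actions via Stokes' theorem]
{The Riemann-Roch formula for singular reductions by circle actions via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Delarue, Ioos and Ramacher for the
invariant Riemann-Roch number of a prequantized Hamiltonian $S^1$-manifold at a
singular value of the moment map. The asymptotic analysis of the Witten integral
is replaced by the residue theorem and one application of Stokes' theorem, in
which the exceptional term appears as an integral over hemispheres. The proof
also shows that the formula, as originally stated, needs one further local term,
which vanishes when the weights at the fixed points in the zero level are all
$\pm1$. We determine this term under the original hypotheses and give an example
in which it equals $1/8$.
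\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$
with a Hamiltonian $S^1$-action and moment map $\J:M\to\R$, prequantized by an
equivariant Hermitian line bundle with connection $(L,h^L,\nabla^L)$. An
invariant compatible almost complex structure $J$ determines Spin$^c$-Dirac
operators $D^\pm$ on $\Omega^{0,\pm}(M,L)$, and with them the \emph{invariant
Riemann-Roch number}
\[
\RR^{S^1}(M,L):=\dim(\Ker D^+)^{S^1}-\dim(\Ker D^-)^{S^1}.
\]
According to the principle of Guillemin and Sternberg \cite{GS82}, this number
should be computable on the symplectic quotient $\M_0:=\J^{-1}(0)/S^1$. If the
action on $\J^{-1}(0)$ is free, it is the Riemann-Roch number of $\M_0$, see
\cite{DGMW,JK,Mei,Ver}. If $0$ is a singular value, it is the Riemann-Roch number
of a desingularization of $\M_0$, by Meinrenken and Sjamaar \cite{MS}. Delarue,
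Ioos and Ramacher \cite[Theorem 1.1]{DIR} found a formula which involves the
strata of $\M_0$ and no desingularization. The purpose of this paper is to give a
short proof of their formula, and to supply a term that is missing from it.

Write $\F$ for the set of connected components of the fixed point set $M^{S^1}$,
and $\F^0$ for the set of those contained in $\J^{-1}(0)$. Put $\Fexc:=\F^0$ if
$0\in\Int\J(M)$, and $\Fexc:=\emptyset$ otherwise. As in \cite{DIR}, we assume
that $S^1$ acts freely on
\[
Z:=\J^{-1}(0)\setminus M^{S^1},
\]
so that $\Mreg:=Z/S^1$ is a manifold with a reduced symplectic form $\omega_0$.
The normal bundle of $F\in\F$ splits into weight bundles,
$\Sigma_F=\bigoplus_{k\in W_F}\Sigma_F^{(k)}$ with $W_F\subset\Z\setminus\{0\}$.
With $\omega_F:=\omega|_F$, we attach to $F$ the rational function
\begin{equation}\label{chiF}
\chi_F(z):=z^{\J(F)}\int_F\frac{e^{\omega_F}\Td(F)}
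{\prod_{k\in W_F}\det\big(1-z^k\exp(R^{\Sigma_F^{(k)}}/2\pi i)\big)}\,,
\end{equation}
where $R^E$ denotes the curvature of a bundle $E$. Let $[f]_0$ and $[f]_\infty$
be the constant terms of the Laurent expansions of a rational function $f$ at $0$
and $\infty$. These are the residues of $z^{-1}f(z)$ at $0$ and $\infty$ in the
sense of \cite[Section 6.2]{DIR}. Finally, set
$\res_F(\zeta):=\Res_{z=\zeta}z^{-1}\chi_F(z)$ for $\zeta\in\C^*$, and
\begin{equation}\label{delta}
\begin{gathered}
\Lambda_F^\pm:=\{\zeta\neq1\mid \zeta^k=1\text{ for some }k\in W_F\text{ with }\pm k>0\},\\
\delta_F:=\frac12\sum_{\zeta\in\Lambda_F^-}\res_F(\zeta)
-\frac12\sum_{\zeta\in\Lambda_F^+}\res_F(\zeta).
\end{gathered}
\end{equation}
The regular Kirwan map $\kappa$, the orbifold bundle $\SF\to F$ and the
exceptional Kirwan map $\kappa_F$ of \cite{DIR} are recalled in
Section~\ref{sec:Kirwan}.

\begin{thm}\label{main}
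Let $(M,\omega,\J)$ be a compact connected prequantized Hamiltonian
$S^1$-manifold with $0\in\J(M)$, and assume that the action on $Z$ is free. Then
\begin{multline}\label{mainfla}
\RR^{S^1}(M,L)=\int_{\Mreg}e^{\omega_0}\kappa(\Td_\g(M))
+\sum_{F\in\Fexc}\int_{\SF}e^{\omega_F}\kappa_F(\Td_\g(M))\\
+\sum_{F\in\F^0}\Res\big(z^{-1}\chi_F(z)\big)+\sum_{F\in\Fexc}\delta_F\,,
\end{multline}
where $\Res(z^{-1}\chi_F(z))$ means $[\chi_F]_0$ if $0=\min\J$,
$[\chi_F]_\infty$ if $0=\max\J$, and their average otherwise. The first integral
converges absolutely. No term on the right-hand side depends on $J$, on
$(L,h^L,\nabla^L)$, or on the charts and connections used to define $\kappa$ and
$\kappa_F$.
\end{thm}

The hypotheses are those of \cite[Theorem 1.1]{DIR}, and the first three terms of
\eqref{mainfla} form the right-hand side given there. The fourth term vanishes if
$0$ is a regular or an extremal value of $\J$, and also if $W_F\subset\{\pm1\}$
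for all $F\in\F^0$. \emph{In general it cannot be omitted, so that the formula of
\cite{DIR} is not correct as stated.} In Section~\ref{sec:ex} we describe an
action on $\C P^1\times\C P^1$ for which the first three terms add up to $15/8$,
whereas $\RR^{S^1}(M,L)=2$. The discrepancy comes from the proof of
\cite[Proposition 6.1]{DIR}, where each $F\in\F^0$ is taken to be a connected
component of the fixed point set of $\zeta$, for $\zeta\in S^1\setminus\{1\}$.
This fails for $\zeta\in\Lambda_F^\pm$. Freeness on $Z$ forces every positive
weight of $F$ to be prime to every negative one, but it allows the weights
$(2,-1)$, for instance.

The only earlier proof known to us is that of \cite{DIR}. It combines the
Kirillov formula for the powers $L^m$, a singular stationary phase expansion of
the Witten integral as $m\to\infty$, and the quasi-polynomiality of
$m\mapsto\RR^{S^1}(M,L^m)$. We use none of these, nor any case of quantization
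commutes with reduction. Our proof has two steps. The fixed point formula and the
residue theorem express $\RR^{S^1}(M,L)$ through the residues of the $\chi_F$ at
roots of unity, and those at $\zeta\neq1$ add up to the fourth term. The residues
at $\zeta=1$ are then computed by Stokes' theorem on the two regions
$\{\pm\J>0\}$. In polar coordinates around $\F^0$, each region is bounded by $Z$
and by bundles of hemispheres. The former gives the first term of
\eqref{mainfla}, and the latter give the second.

When $0$ is a regular value, this strategy is due to Jeffrey and Kirwan
\cite{JK}, whose paper is the closest to ours in method; see also
\cite{Gui,DGMW,Met}. Comparing the fixed point formula at $0$ and $\infty$ goes
back to Atiyah and Hirzebruch \cite{AH}, and cancelling poles along the fixed
point sets of finite subgroups is familiar from Bott and Taubes \cite{BT}. Our
use of Stokes' theorem follows Kalkman \cite{Kal}, with the primitive of Berline
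and Vergne \cite{BV}. What we add is the treatment of the singular level, that
is, the computation on the hemispheres and the term $\delta_F$.

Section~\ref{sec:setup} fixes conventions and states the classical results that
we use. Section~\ref{sec:geom} describes the zero level set and the Kirwan maps.
The residue formula at a singular level is proved in Section~\ref{sec:res}, and
Theorem~\ref{main} in Section~\ref{sec:RR}.

\section{Background and setup}\label{sec:setup}

\subsection{Equivariant differential forms}
Let $\xi$ be the vector field generating the flow
$\theta\mapsto e^{2\pi i\theta}$, let $\iota$ be contraction with $\xi$, and let
$\mathcal L_\xi$ be the Lie derivative on sections of an equivariant bundle. Our
signs are
\[
d\J=-\iota\omega,\qquad \omega=\tfrac{i}{2\pi}R^L,\qquad
\mathcal L_\xi=\nabla^L_\xi+2\pi i\J\quad\text{on }L.
\]
In particular $z^{-1}$ acts on $L|_F$ by $z^{\J(F)}$, and $\J(F)\in\Z$.

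An \emph{equivariant form} is an invariant differential form $\varrho(u)$
depending holomorphically on $u$ near $0\in\C$; the variable of \cite{DIR} is
$x=u/2\pi i$. The equivariant differential is $d_\g:=d+u\iota$. Since
$d_\g\sigma$ and $d\sigma$ agree in top degree, Stokes' theorem holds for $d_\g$.
We write $\varrho_F$ for the restriction of $\varrho$ to $F\in\F$, and we omit
pullbacks along bundle projections. For a $2$-form $c$, we obtain $\varrho(c)$ by
substituting $c$ for $u$ in the Taylor series of $\varrho$, which gives a finite
sum. A \emph{connection} is an invariant $1$-form $\Theta$ with $\iota\Theta=1$.
It satisfies $\iota\,d\Theta=0$.

\subsection{Characteristic forms and fixed point formulas}
For an equivariant Hermitian vector bundle $E$ with an invariant Hermitian
connection, put
\[
A^E(u):=\frac1{2\pi i}\big(R^E+u(\nabla^E_\xi-\mathcal L_\xi)\big),\qquad
\Td_\g(E):=\det\frac{A^E}{\exp A^E-1}\,,\qquad e(E):=\det(-A^E).
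\]
Conjugation invariant analytic functions of $A^E$ are $d_\g$-closed
\cite[Section 7.1]{BGV}. We write $\Td_\g(M):=\Td_\g(TM,J)$ and
$e_F:=e(\Sigma_F)$. Directly from the definitions,
\begin{equation}\label{A}
A^L=-(\omega+u\J),\qquad
A^{\Sigma_F^{(k)}}=\frac{R^{\Sigma_F^{(k)}}}{2\pi i}+ku,\qquad
\frac{\Td_\g(\Sigma_F^{(k)})}{e(\Sigma_F^{(k)})}
=\frac1{\det\big(1-\exp A^{\Sigma_F^{(k)}}\big)}\,.
\end{equation}

\begin{thm}[Localization formula {\cite{BV,AB}, \cite[Section 7.2]{BGV}}]\label{loc}
Let $N$ be a compact almost complex $S^1$-manifold, let $u\neq0$, and let
$\sigma$ be an invariant form with $(d+u\iota)\sigma=0$. Then
\[
\int_N\sigma=\sum_F\int_F\frac{\sigma}{e(\Sigma_{F,N})(u)}\,,
\]
where $F$ runs through the components of $N^{S^1}$ and $\Sigma_{F,N}$ is the
normal bundle of $F$ in $N$.
\end{thm}

\begin{thm}[Fixed point formula {\cite{AS2,AS3}, \cite[Section 2]{DGMW}}]\label{ASS}
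For every $z\in S^1$ of infinite order,
\[
\chi(z):=\Tr\big(z^{-1}|_{\Ker D^+}\big)-\Tr\big(z^{-1}|_{\Ker D^-}\big)
=\sum_{F\in\F}\chi_F(z).
\]
\end{thm}

The function $\chi$ is a Laurent polynomial, so this is an identity of rational
functions, and
\begin{equation}\label{const}
\RR^{S^1}(M,L)=\sum_{F\in\F}[\chi_F]_0=\sum_{F\in\F}[\chi_F]_\infty .
\end{equation}

\subsection{Local normal form}
For $F\in\F$, let $\Sigma_F=\Sigma_F^+\oplus\Sigma_F^-$ be the splitting into
positive and negative weights. By the equivariant Darboux theorem
\cite[Section 2.2]{GLS}, a neighborhood of $F$ can be identified with a
neighborhood of the zero section of $\Sigma_F$, equivariantly and preserving
orientations, in such a way that
\begin{equation}\label{normal}
\J(w)=\J(F)+\|w^+\|^2-\|w^-\|^2.
\end{equation}
Here $\|w\|^2$ is a fixed positive multiple of $\sum_k|k|\,|w_k|^2$. We fix such
charts. Every local extremum of $\J$ is global \cite{Ati}. Hence $\Sigma_F^+$ and
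$\Sigma_F^-$ are both nonzero for $F\in\Fexc$.

\section{Geometry of the zero level set and Kirwan maps}\label{sec:geom}

In this section and the next we assume that $0\in\Int\J(M)$.

\subsection{Polar coordinates}
For $F\in\F^0$, let $S(\Sigma_F)$ and $S_F^\pm$ be the unit sphere bundles of
$\Sigma_F$ and $\Sigma_F^\pm$ for the norm $\|\cdot\|$, and let
$S_F:=S_F^+\times_FS_F^-$. We orient $S_F$ locally as the product of $F$, a fiber
of $S_F^+$ and a fiber of $S_F^-$, each sphere being the boundary of a complex
ball.

Let $\widehat M$ be the compact manifold with boundary
$\bigsqcup_{F\in\F^0}S(\Sigma_F)$ obtained from $M$ by passing to polar
coordinates $w=rv$, with $r\ge0$ and $v\in S(\Sigma_F)$, around every
$F\in\F^0$. A smooth form on $M$ pulls back to a smooth form on $\widehat M$,
whose restriction to $S(\Sigma_F)$ comes from $F$. Set $t:=\|v^+\|^2\in[0,1]$.
The map $(t,v_1,v_2)\mapsto\sqrt t\,v_1+\sqrt{1-t}\,v_2$ identifies
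$(0,1)\times S_F$ with a subset of full measure in $S(\Sigma_F)$, and
\eqref{normal} becomes
\[
\J=r^2(2t-1).
\]
Consequently the closure $\widehat Z$ of $Z$ in $\widehat M$ is a compact
manifold with boundary, and the closure $\widehat M_\pm$ of $\{\pm\J>0\}$ is a
compact manifold with corners. The faces of $\widehat M_\pm$ are $\widehat Z$ and
the hemisphere bundles
\[
H_F^\pm:=\{v\in S(\Sigma_F)\mid\pm(2t-1)\ge0\}.
\]
Orient $H_F^\pm$ by the product orientation of $(0,1)\times S_F$, and orient $Z$
by $\Theta\wedge\omega^{n-1}$, where $\Theta$ is any connection. Then
\begin{equation}\label{bdry}
\partial\widehat M_\pm=\mp\widehat Z-\sum_{F\in\F^0}H_F^\pm .
\end{equation}
Indeed, $\iota(\Theta\wedge\omega^n)=0$ gives
$\omega^n=n\,d\J\wedge\Theta\wedge\omega^{n-1}$, which accounts for the first
sign. For the second, put $r_+=r\sqrt t$ and $r_-=r\sqrt{1-t}$. As the spheres
have odd dimension, $\Sigma_F$ is oriented by $-dr_+\wedge dr_-$ followed by the
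orientation of $S_F$. The form $-dr_+\wedge dr_-$ is a positive multiple of
$dr\wedge dt$, and $\partial_r$ points into $\widehat M$.

\subsection{Kirwan maps}\label{sec:Kirwan}
For each $F\in\F^0$ choose connections $\Theta^\pm$ on $S_F^\pm$. We pull them
back to $S_F$, and to $\{w^\pm\neq0\}\subset\Sigma_F$ by
$w\mapsto w^\pm/\|w^\pm\|$. A connection $\Theta$ on $Z$ has \emph{normal form}
if it equals $\frac12(\Theta^++\Theta^-)$ near each $F\in\F^0$. Such connections
exist by a partition of unity. Those of \cite[Definition 4.2]{DIR} correspond to
a particular choice of $\Theta^\pm$. Fix a connection $\Theta$ of normal form.

\begin{definition}
The \emph{regular Kirwan map} sends an equivariant form $\varrho$ to the form
$\kappa(\varrho)$ on $\Mreg$ whose pullback to $Z$ is the horizontal part of
$\varrho(-d\Theta)$.
\end{definition}

Integration over the orbits gives
\begin{equation}\label{reg}
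\int_{\Mreg}\kappa(\varrho)=\int_{\widehat Z}\Theta\wedge\varrho(-d\Theta).
\end{equation}
The integrand on the right is smooth on the compact manifold $\widehat Z$,
because $\Theta^\pm$ do not depend on $r$. Hence the integral on the left
converges absolutely.

The two circles act locally freely on $S_F$, with quotient
$\SF:=(S_F^+/S^1)\times_F(S_F^-/S^1)$. The orientation and the orbifold integral
of $\SF$ are those of this quotient:
\begin{equation}\label{orb}
\int_{\SF}\sigma:=\int_{S_F}\Theta^+\wedge\Theta^-\wedge\sigma .
\end{equation}
(No orientation is specified in \cite{DIR}. This one is opposite to the complex
orientation, since the weights on $\Sigma_F^-$ are negative.) The forms
$a:=-d\Theta^+$ and $b:=-d\Theta^-$ descend to closed forms on $\SF$, whose
classes do not depend on $\Theta^\pm$.

\begin{definition}
The \emph{exceptional Kirwan map} sends a $d_\g$-closed form $\varrho$ to
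\[
\kappa_F(\varrho):=\frac{\frac12\big(\varrho_F(a)+\varrho_F(b)\big)
-\varrho_F\big(\frac{a+b}2\big)}{b-a}\,,
\]
where the division is carried out on power series in two variables $a,b$.
\end{definition}

With $\varrho_F':=\partial_u\varrho_F$, the fundamental theorem of calculus gives
\begin{equation}\label{exc}
\kappa_F(\varrho)=-\frac12\Big(\int_{1/2}^1-\int_0^{1/2}\Big)\,
\varrho_F'\big(sa+(1-s)b\big)\,ds .
\end{equation}
Since $d_\g=d$ on $F$, the Taylor coefficients of $\varrho_F$ are closed. The
form $\kappa_F(\varrho)$ is a universal polynomial in these coefficients and in
$a$ and $b$. Its cohomology class therefore depends only on their classes.

\section{The residue formula at a singular level}\label{sec:res}

The following result reduces to Kalkman's formula \cite{Kal} when
$\F^0=\emptyset$. We set $\sgn0:=0$.

\begin{thm}\label{resthm}
Let $0\in\Int\J(M)$. For every $d_\g$-closed form $\varrho$ on $M$,
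\[
\frac12\sum_{F\in\F}\sgn\J(F)\,\Res_{u=0}\int_F\frac{\varrho_F}{e_F}
=\int_{\Mreg}\kappa(\varrho)+\sum_{F\in\F^0}\int_{\SF}\kappa_F(\varrho).
\]
\end{thm}

\begin{proof}
We first extend $\Theta$ to a connection on $M\setminus M^{S^1}$. Choose a smooth
function $s=s(t)$ on $[0,1]$ with $s=0$ near $0$, $s(\frac12)=\frac12$ and $s=1$
near $1$. On a punctured neighborhood of $F\in\F^0$ take the connection
\begin{equation}\label{model}
s\,\Theta^++(1-s)\,\Theta^-,
\end{equation}
which equals $\Theta$ on $Z=\{t=\frac12\}$. On an invariant tubular neighborhood
of $Z$ take the pullback of $\Theta$, and off $Z$ take any connection. An
invariant partition of unity glues these to an extension, again denoted by
$\Theta$, which is given by \eqref{model} near each $F\in\F^0$. In particular it
is smooth up to $\partial\widehat M$.

For small $u\neq0$, the form $d_\g\Theta=u+d\Theta$ is $d_\g$-closed and has the
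inverse $\sum_{j\ge0}(-d\Theta)^ju^{-j-1}$. Hence
$\gamma:=\Theta\wedge(u+d\Theta)^{-1}\wedge\varrho$ satisfies
\[
d_\g\gamma=\varrho,\qquad
\beta:=\Res_{u=0}\gamma=\Theta\wedge\varrho(-d\Theta).
\]
Fix a sign $\pm$, and let $\psi$ be an invariant function with compact support in
$\{\pm\J>0\}$ which equals $1$ near the fixed points in this set. The form
\[
\sigma:=\psi\varrho+d\psi\wedge\gamma=\varrho-d_\g\big((1-\psi)\gamma\big)
\]
is smooth on $M$ and supported in $\{\pm\J>0\}$ by the first expression, and it
is $d_\g$-closed by the second. Moreover $(1-\psi)\gamma$ is smooth on
$\widehat M_\pm$. Theorem~\ref{loc} and Stokes' theorem give
\[
\sum_{\pm\J(F)>0}\int_F\frac{\varrho_F}{e_F}=\int_M\sigma
=\int_{\widehat M_\pm}\varrho-\int_{\partial\widehat M_\pm}\gamma .
\]
The integral of $\varrho$ is holomorphic at $u=0$. Taking residues and using
\eqref{bdry} and \eqref{reg}, we obtain
\begin{equation}\label{half}
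\sum_{\pm\J(F)>0}\Res_{u=0}\int_F\frac{\varrho_F}{e_F}
=\pm\int_{\Mreg}\kappa(\varrho)+\sum_{F\in\F^0}\int_{H_F^\pm}\beta .
\end{equation}

It remains to compute $\beta$ on $(0,1)\times S_F\subset S(\Sigma_F)$, where
$\varrho=\varrho_F$. Put $c:=sa+(1-s)b$. From \eqref{model},
\[
-d\Theta=c-ds\wedge(\Theta^+-\Theta^-),\qquad
\Theta\wedge(\Theta^+-\Theta^-)=-\Theta^+\wedge\Theta^- .
\]
As $ds\wedge ds=0$, Taylor's formula stops at first order, and
\[
\beta=\Theta\wedge\varrho_F(c)-ds\wedge\Theta^+\wedge\Theta^-\wedge\varrho_F'(c).
\]
The first summand contains no $dt$, so it has no component of top degree. By
\eqref{orb} and \eqref{exc}, the second gives
\[
\frac12\Big(\int_{H_F^+}\beta-\int_{H_F^-}\beta\Big)=\int_{\SF}\kappa_F(\varrho).
\]
The theorem is half the difference of the two identities \eqref{half}.
\end{proof}

\section{Invariant Riemann-Roch formula}\label{sec:RR}

\subsection{Poles of the fixed point contributions}

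\begin{lem}\label{ends}
Let $F\in\F$. Every pole of $\chi_F$ in $\C^*$ satisfies $z^k=1$ for some
$k\in W_F$. The function $z^{-\J(F)}\chi_F(z)$ is regular at $0$ and $\infty$. It
vanishes at $0$ if $\Sigma_F^-\neq0$, and at $\infty$ if $\Sigma_F^+\neq0$.
\end{lem}

\begin{proof}
Let $\ell$ be the rank of $\Sigma_F^{(k)}$. The polynomial
$\det\big(1-y\exp(R^{\Sigma_F^{(k)}}/2\pi i)\big)$ in $y$ has degree $\ell$ and
constant term $1$, and it differs from $(1-y)^\ell$ by nilpotent terms. Its
inverse is therefore rational, has no pole except $y=1$, and vanishes at
$y=\infty$. Substitute $y=z^k$.
\end{proof}

For a root of unity $\zeta$, the fixed point set $M^\zeta$ is a disjoint union of
compact invariant almost complex submanifolds. Each $F\in\F$ lies in exactly one
component $N$ of $M^\zeta$, and $\Sigma_{F,N}=\bigoplus_{\zeta^k=1}\Sigma_F^{(k)}$.

\begin{lem}\label{cancel}
For every component $N$ of $M^\zeta$, one has $\sum_{F\subset N}\res_F(\zeta)=0$.
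Moreover, for every $F\in\F$,
\begin{equation}\label{at1}
\res_F(1)=\Res_{u=0}\int_F\frac{e^{\omega+u\J}\Td_\g(M)}{e_F}\,.
\end{equation}
\end{lem}

\begin{proof}
The element $\zeta^{-1}$ acts on $L|_N$ by a constant $c_N$, which equals
$\zeta^{\J(F)}$ for all $F\subset N$. The element $\zeta$ acts on the normal
bundle $\Sigma_N$ of $N$ by a parallel endomorphism without the eigenvalue $1$.
Hence
\[
\varrho_N:=\frac{c_N\,e^{\omega+u\J}\Td_\g(TN)}{\det\big(1-\zeta\exp A^{\Sigma_N}\big)}
\]
is a $d_\g$-closed form on $N$, holomorphic near $u=0$. Along $F\subset N$ we
have $TN=TF\oplus\Sigma_{F,N}$ and
$\Sigma_N=\bigoplus_{\zeta^k\neq1}\Sigma_F^{(k)}$, so that \eqref{chiF} and
\eqref{A} give
\[
\chi_F(\zeta e^u)=\int_F\frac{\varrho_N}{e(\Sigma_{F,N})}\,.
\]
For $\zeta=1$ and $N=M$ this yields \eqref{at1}, since $dz/z=du$. In general,
Theorem~\ref{loc} shows that $\sum_{F\subset N}\chi_F(\zeta e^u)=\int_N\varrho_N$,
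which is holomorphic at $u=0$.
\end{proof}

\begin{prop}\label{roots}
If $S^1$ acts freely on $Z$, then
\[
\frac12\sum_{\zeta\neq1}\ \sum_{F\in\F}\sgn\J(F)\,\res_F(\zeta)
=\sum_{F\in\F^0}\delta_F .
\]
\end{prop}

\begin{proof}
Let $\zeta\neq1$ be a root of unity and $N$ a component of $M^\zeta$. If $N$ is
itself some $F\in\F$, then no weight of $F$ satisfies $\zeta^k=1$, so
$\res_F(\zeta)=0$ and $N$ contributes to neither side.

Otherwise the fixed components have codimension at least $2$ in $N$, so
$N\setminus M^{S^1}$ is connected and dense in $N$. This set does not meet $Z$,
on which the action is free. Thus $\J$ has a constant sign $\varepsilon$ on it.
Let $F\subset N$. If $\J(F)\neq0$, then $\sgn\J(F)=\varepsilon$. If $F\in\F^0$,
then $F$ has weights $k$ with $\zeta^k=1$. All of them have the sign
$\varepsilon$ by \eqref{normal}, because the small vectors of $\Sigma_F^{(k)}$
lie in $N$. In other words,
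$\zeta\in\Lambda_F^{\varepsilon}\setminus\Lambda_F^{-\varepsilon}$. Multiplying
the identity of Lemma~\ref{cancel} by $\varepsilon$, we get
\[
\sum_{F\subset N}\sgn\J(F)\,\res_F(\zeta)
=-\varepsilon\sum_{F\subset N,\ F\in\F^0}\res_F(\zeta).
\]
Sum over $N$ and $\zeta$, and compare with \eqref{delta}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{ends}, we have $[\chi_F]_0=0$ if $\J(F)>0$, and
$[\chi_F]_\infty=0$ if $\J(F)<0$. If $0$ is the minimum or the maximum of $\J$,
then $Z$ and $\Fexc$ are empty, and \eqref{mainfla} follows at once from
\eqref{const}, as in \cite{DGMW}.

Let $0\in\Int\J(M)$. The residue theorem gives
$[\chi_F]_\infty-[\chi_F]_0=\sum_{\zeta\in\C^*}\res_F(\zeta)$. Therefore
\[
[\chi_F]_0+[\chi_F]_\infty=\sgn\J(F)\sum_{\zeta\in\C^*}\res_F(\zeta)
\qquad\text{whenever }\J(F)\neq0 .
\]
Averaging the two expressions in \eqref{const}, we find
\[
\RR^{S^1}(M,L)=\sum_{F\in\F^0}\frac{[\chi_F]_0+[\chi_F]_\infty}2
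+\frac12\sum_{\zeta\in\C^*}\ \sum_{F\in\F}\sgn\J(F)\,\res_F(\zeta).
\]
The first sum is the third term of \eqref{mainfla}; by Lemma~\ref{ends} it is in
fact zero in this case. In the second sum, the points $\zeta\neq1$ give the
fourth term by Proposition~\ref{roots}. By \eqref{at1}, the point $\zeta=1$ gives
the left-hand side of Theorem~\ref{resthm} for
$\varrho=e^{\omega+u\J}\Td_\g(M)$. Since $\J$ vanishes on $Z$ and on each
$F\in\F^0$,
\[
\kappa(\varrho)=e^{\omega_0}\kappa(\Td_\g(M)),\qquad
\kappa_F(\varrho)=e^{\omega_F}\kappa_F(\Td_\g(M)).
\]
Thus $\zeta=1$ gives the first two terms, and \eqref{mainfla} is proved.
Absolute convergence was shown after \eqref{reg}.

We turn to the independence of choices. The bundle $L$ does not occur on the
right-hand side of \eqref{mainfla}. Any two invariant compatible almost complex
structures are joined by a path of such structures, so the complex vector bundles
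$TF$ and $\Sigma_F^{(k)}$ are independent of $J$ up to isomorphism. Hence so are
the functions $\chi_F$, and with them the third and fourth terms and the sums in
\eqref{const}. The same isomorphisms identify the oriented bundles $S_F$ with
their two circle actions. They preserve the classes of $a$ and $b$, and those of
the Taylor coefficients of $\Td_\g(M)|_F$. By the remark following \eqref{exc},
the second term does not depend on any choice. The first term is determined by
the others through \eqref{mainfla}. \qed

\subsection{An example}\label{sec:ex}
We check by a direct computation, independent of Theorem~\ref{main}, that the
term $\delta_F$ is needed. Let $M=\C P^1\times\C P^1$ with
$L=\mathcal O(1)\boxtimes\mathcal O(3)$ and the round metrics. In action-angle
coordinates $\mu_1\in[0,1]$, $\mu_2\in[0,3]$ and $\theta_j\in\R/\Z$, take
\[
\omega=d\mu_1\wedge d\theta_1+d\mu_2\wedge d\theta_2,\qquad
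\xi=2\partial_{\theta_1}-\partial_{\theta_2},\qquad \J=2\mu_1-\mu_2 .
\]
Then $\chi(z)=(1+z^2)(1+z^{-1}+z^{-2}+z^{-3})$, so that $\RR^{S^1}(M,L)=2$. The
only fixed point in $\J^{-1}(0)$ is $F=\{\mu_1=\mu_2=0\}$, with weights $(2,-1)$.
On $Z$ we have $0<\mu_2\le2$, so the second factor avoids its poles and the
action is free.

On $\Mreg$ use the coordinates $\mu:=\mu_1\in(0,1]$ and
$\theta:=\theta_1+2\theta_2$, in which $\omega_0=d\mu\wedge d\theta$. Here
$\Theta^+=\frac12d\theta_1$ and $\Theta^-=-d\theta_2$. A connection of normal
form is therefore $\Theta=-d\theta_2+g(\mu)\,d\theta$, where $g=\frac14$ near $0$
and $g=0$ near $1$. The equivariant first Chern form of $M$ is
\[
c_1^\g=2\,d\mu_1\wedge d\theta_1+\tfrac23\,d\mu_2\wedge d\theta_2
+u\,\big(4\mu_1-\tfrac23\mu_2-1\big).
\]
On $Z$ it equals $d\mu\wedge(2\,d\theta-\frac83\,d\theta_2)+u\eta$ with
$\eta:=\frac83\mu-1$. The horizontal part of $d\theta_2$ is $g\,d\theta$, and
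$d\Theta=g'\,d\mu\wedge d\theta$. Hence
$\kappa(c_1^\g)=\big(2-(\eta g)'\big)\,d\mu\wedge d\theta$, and
\[
\int_{\Mreg}e^{\omega_0}\kappa(\Td_\g(M))
=\int_{\Mreg}\Big(\omega_0+\frac12\kappa(c_1^\g)\Big)
=1+\frac12\big(2+\eta(0)g(0)\big)=\frac{15}8\,.
\]
The second term of \eqref{mainfla} is zero by \eqref{exc}, because $a=b=0$. The
third is zero because
\[
\chi_F(z)=\frac1{(1-z^2)(1-z^{-1})}
\]
vanishes at $0$ and $\infty$. The formula of \cite{DIR} thus gives $15/8$. On the
other hand, $\Lambda_F^+=\{-1\}$, $\Lambda_F^-=\emptyset$ and
$\res_F(-1)=-\frac14$. So $\delta_F=\frac18$, and \eqref{mainfla} reads
$2=\frac{15}8+\frac18$.

\end{document}
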